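\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
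\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Knots and links from an explicit formula]{Knots and links in steady Euler flows\\ from an explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Enciso and Peralta-Salas that every locally finite link in $\RR^3$, after a diffeomorphism arbitrarily close to the identity in any $C^r$ norm, consists of stream lines of a Beltrami field. The main ingredient is a formula for a local Beltrami field that has a given analytic knot as a hyperbolic periodic orbit. No Cauchy or boundary value problem has to be solved.
\end{abstract}
\maketitle

\section{Introduction}
\label{S.intro}

The steady flows of an ideal fluid in $\RR^3$ are the solutions of the Euler equation
\[
(u\cdot\nabla)u=-\nabla P\,,\qquad \Div u=0\,.
\]
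Among them, with pressure $P=-|u|^2/2$, are the {\em Beltrami fields}, defined by
\[
\rot u=\la u
\]
for a real constant $\la\neq0$. The trajectories of $u$ are its {\em stream lines}. For a Beltrami field they coincide with the vortex lines, which are the trajectories of $\rot u$.

The question of how these curves can be knotted goes back to Kelvin. Moffatt~\cite{Mo85} argued heuristically that every link type should occur in a steady flow, and Etnyre and Ghrist~\cite{EG00} proved this for suitably chosen Riemannian metrics. The Euclidean problem was solved by Enciso and Peralta-Salas~\cite{EP12}, and the purpose of this paper is to give a simpler proof of their theorem.

By a {\em locally finite link} we mean a union of pairwise disjoint, smoothly embedded circles, only finitely many of which meet any given compact set. We write $\|f\|_{C^r(K)}:=\sup_K\sum_{|\al|\leq r}|D^\al f|$.

\begin{theorem}[Enciso and Peralta-Salas]\label{T.main}
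Let $L\subset\RR^3$ be a locally finite link, bounded or not. Given a real $\la\neq0$, an integer $r\geq1$ and $\de>0$, there are a smooth solution of $\rot u=\la u$ in $\RR^3$ and a $C^\infty$ diffeomorphism $\Phi$ of $\RR^3$, with $\|\Phi-\id\|_{C^r(\RR^3)}\leq\de$, such that every component of $\Phi(L)$ is a periodic stream line of $u$.
\end{theorem}

We keep the plan of~\cite{EP12}: find near each component of the link a Beltrami field with a hyperbolic periodic orbit, and then approximate all these local fields by a global one. In~\cite{EP12} the local fields come from a Cauchy--Kowalewski theorem for the curl operator. This theorem needs its own proof, because every surface is characteristic, and it is applied to data specially designed on a strip through the knot. The same method underlies later work such as~\cite{BFP23,EPR23,Hu26}. For finite links there is another route~\cite{EP15}, which also yields knotted vortex tubes, but it requires boundary value problems in thin tubes and KAM theory.

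Here the local field is simply written down. Let $\ga$ be an analytic knot parametrized by arc length, and let $(T,N,B)$ be an analytic, positively oriented orthonormal frame along it, with $T=\ga'$. Extend these functions to complex values of the parameter, and define a complex function $\tau(x)$ near the knot by
\begin{equation}\label{tau}
\big(T(\tau)+iN(\tau)\big)\cdot\big(x-\ga(\tau)\big)=0\,.
\end{equation}
Then
\begin{equation}\label{formula}
v(x):=\Real\Big(\e^{i\la B(\tau)\cdot(x-\ga(\tau))}\,\nabla\tau\Big)
\end{equation}
is a Beltrami field having the knot as a stream line. This stream line is hyperbolic if the frame twists at a constant rate with the sign of $\la$. Both facts are checked with the chain rule.

The ingredients of this formula are classical. Equations like~\eqref{tau} were used by Jacobi~\cite{Ja48} to produce harmonic functions with null gradient; see~\cite[Chapter~1]{BW03}. The complex field in~\eqref{formula} is the profile of a time-harmonic null Maxwell field of the kind studied by Bateman~\cite{Ba15}, whose construction was used in~\cite{KBPI13} to obtain torus knots in time-dependent electromagnetic fields. Curl eigenfields of the form $\e^{ig}\nabla F$ were considered by Baldwin and Townsend~\cite{BT95}, who showed that for real $g$ there are only a planar and a spherical family; see also~\cite{SY19}. Our phase is complex, which is what lets the field follow an arbitrary curve. As far as we know, what is new is the choice of a twisted frame along a knot as the data of such a solution, and the observation that the twist makes the knot hyperbolic.

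The rest of the proof is a shortened version of known arguments, which we give in full. No result of~\cite{EP12} is assumed, and we need neither the theory of normally hyperbolic manifolds nor Thom's isotopy theorem. The formula is specific to Euclidean space, so it does not give the extension of Theorem~\ref{T.main} to Riemannian manifolds outlined in~\cite[Section~8]{EP12}.

Section~\ref{S.strategy} explains the idea. Section~\ref{S.proof} derives Theorem~\ref{T.main} from three statements, which are proved in Sections~\ref{S.local}--\ref{S.global}. Section~\ref{S.examples} contains two examples.

\section{Strategy of proof}
\label{S.strategy}

The model for~\eqref{formula} is the Beltrami field
\[
(\cos\la x_3,\,-\sin\la x_3,\,0)=\Real\big(\e^{i\la x_3}\,\nabla(x_1+ix_2)\big)\,,
\]
which is what the formula gives for the $x_1$-axis with a constant frame. More generally, $\e^{i\la\rho}\nabla\tau$ solves the Beltrami equation whenever $\nabla\rho\times\nabla\tau=-i\nabla\tau$. To bend the axis into a knot, we let the origin and the frame of the model depend on the point $x$, but only through $\tau$ itself. All the new terms in $\nabla\rho$ and $\nabla\tau$ are then parallel to $\nabla\tau$, so the identity survives and the bent field is still an exact solution.

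Near its axis the model is a shear, and a closed orbit of this type need not survive a perturbation. Twisting the frame at a constant rate $\om$ adds a second shear. In the coordinates $(y,z)$ along $N$ and $B$, the linearized flow turns out to be
\[
\dot y=-\la z\,,\qquad \dot z=-2\om y\,,
\]
whatever the shape of the knot. This is a saddle when $\la\om>0$.

The proof has four steps:
\begin{enumerate}
\item Step~1 provides the local field and its linearization (Theorem~\ref{T.local}).
\item Step~2 records that the periodic orbit persists under small perturbations, by the contraction principle (Lemma~\ref{L.persist}).
\item Step~3 approximates the local fields by a global one (Theorem~\ref{T.global}). A Runge-type lemma is applied once per component. It is enough to use round balls to ensure convergence, because a ball and finitely many disjoint round tubes never enclose a cavity.
\item Step~4 combines these results and defines $\Phi$ by a formula.
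\end{enumerate}

\section{Proof of the main theorem}
\label{S.proof}

From now on $\la\neq0$ and $r\geq1$ are fixed, and a Beltrami field is a smooth real solution of $\rot v=\la v$. It is {\em global} if it is defined on all of $\RR^3$.

\subsubsection*{Step 1 (The local Beltrami field)}

We first describe the data in~\eqref{formula}.

\begin{definition}\label{D.frame}
Let $\ga:\RR/\ell\ZZ\to\RR^3$ be an analytic embedding parametrized by arc length. A {\em frame of twist} $\om\in\RR$ along $\ga$ is an analytic, $\ell$-periodic, positively oriented orthonormal frame $(T,N,B)$ with $T=\ga'$ and $N'\cdot B\equiv\om$.
\end{definition}

Every such $\ga$ has a frame whose twist satisfies $\la\om>0$. Indeed, the curves $\pm T$ have measure zero in the unit sphere, so some unit vector $e$ is nowhere parallel to~$T$. Put $N_0:=e\times T/|e\times T|$, $B_0:=T\times N_0$ and $\om_0:=N_0'\cdot B_0$. Then
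\[
N:=\cos\theta\,N_0+\sin\theta\,B_0\,,\qquad B:=T\times N\,,\qquad \theta(s):=\om s-\int_0^s\om_0
\]
satisfy $N'\cdot B=\theta'+\om_0=\om$. This frame is periodic if $\om\ell\in\int_0^\ell\om_0+2\pi\ZZ$, which allows either sign of $\om$.

For small $a_0>0$, the relation
\begin{equation}\label{coords}
x=\ga(s)+yN(s)+zB(s)\,,\qquad s\in\RR/\ell\ZZ\,,\quad y^2+z^2<a_0^2\,,
\end{equation}
defines coordinates $(s,y,z)$ on a neighborhood of the knot. A {\em tube} around $\ga$ is a compact set of the form $\{y^2+z^2\leq a^2\}$ with $0<a<a_0$. The symbol $\cO_k$ stands for any smooth function near the knot that is bounded by a constant times $(|y|+|z|)^k$.

\begin{theorem}\label{T.local}
For any frame of twist $\om$ along $\ga$, Equations~\eqref{tau}--\eqref{formula} define a Beltrami field $v$ in a neighborhood of the knot. In the coordinates~\eqref{coords},
\begin{equation}\label{normal}
v=(1+\cO_1)\,\pd_s+(-\la z+\cO_2)\,\pd_y+(-2\om y+\cO_2)\,\pd_z\,.
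\end{equation}
\end{theorem}

This is proved in Section~\ref{S.local}.

\subsubsection*{Step 2 (Persistence of the periodic stream line)}

By~\eqref{normal}, the knot is a stream line of $v$. The next lemma is an instance of the classical persistence of nondegenerate periodic orbits. We prove it in Section~\ref{S.persist}.

\begin{lemma}\label{L.persist}
Suppose that $\la\om>0$. Let $v$ be the field of Theorem~\ref{T.local}, and let $W$ be a tube around $\ga$, contained in the domain of $v$, on which the $\pd_s$ component of $v$ is positive. For each $\eta>0$ there is $\ep>0$ such that every smooth field $u$ with $\|u-v\|_{C^r(W)}<\ep$ has a periodic stream line which is the image of a smooth embedding $\hat\ga:\RR/\ell\ZZ\to W$ with $\|\hat\ga-\ga\|_{C^r}<\eta$.
\end{lemma}

\subsubsection*{Step 3 (Approximation by a global field)}

The following statement is the case of~\cite[Theorem~3.6]{EP12} that we need. A short proof is given in Section~\ref{S.global}.

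\begin{theorem}\label{T.global}
Let $W_1,W_2,\dots$ be a locally finite family of pairwise disjoint tubes. For each $n$, let $v_n$ be a Beltrami field in a neighborhood of $W_n$ and let $\ep_n>0$. Then there is a global Beltrami field $u$ with $\|u-v_n\|_{C^r(W_n)}<\ep_n$ for all $n$.
\end{theorem}

\subsubsection*{Step 4 (Construction of the diffeomorphism)}

We may assume that $\de<1$. Parametrize the components $L_1,L_2,\dots$ of $L$ by smooth embeddings $c_n:\SS^1\to\RR^3$. Each $L_n$ is at a positive distance from the rest of the link, so the components have pairwise disjoint open tubular neighborhoods $U_n$. We take them of radius at most~$1$, so that they form a locally finite family. Let $\pi_n:U_n\to\SS^1$ be a smooth map with $\pi_n\circ c_n=\id$, and let $\chi_n\in C^\infty_c(U_n)$ be equal to $1$ on $L_n$. For a smooth curve $c:\SS^1\to\RR^3$, set
\[
\varphi_{n,c}:=\chi_n\,\big((c-c_n)\circ\pi_n\big)\in C^\infty_c(U_n,\RR^3)\,.
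\]

Let $\cC_n$ be the set of smooth embeddings $c:\SS^1\to U_n$ with $\|\varphi_{n,c}\|_{C^r(\RR^3)}<\de$. It is open in the $C^r$ topology and contains $c_n$, so it contains a partial sum of the Fourier series of $c_n$. This is an analytic embedding. We write it as $\ga_n\circ\sigma_n$, where $\ga_n$ is analytic and parametrized by arc length and $\sigma_n:\SS^1\to\RR/\ell_n\ZZ$ is a diffeomorphism.

Choose a frame along $\ga_n$ whose twist has the sign of $\la$, and let $v_n$ be the field given by Theorem~\ref{T.local}. Take a tube $W_n\subset U_n$ around $\ga_n$ thin enough for Lemma~\ref{L.persist} to apply. Since $\cC_n$ is open, the lemma gives $\ep_n>0$ such that every smooth field $u$ with $\|u-v_n\|_{C^r(W_n)}<\ep_n$ has a periodic stream line parametrized by a curve $\hat c_n=\hat\ga_n\circ\sigma_n\in\cC_n$. By Theorem~\ref{T.global}, some global Beltrami field $u$ satisfies all these inequalities at once. With the corresponding curves $\hat c_n$, define
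\[
\Phi:=\id+\sum_n\varphi_{n,\hat c_n}\,.
\]
The supports of the summands are disjoint and locally finite, so $\Phi$ is smooth and $\|\Phi-\id\|_{C^r(\RR^3)}\leq\de$. In particular $\Phi-\id$ has Lipschitz constant at most $\de<1$, and therefore $\Phi$ is a diffeomorphism of $\RR^3$. Finally, $\Phi\circ c_n=\hat c_n$, so each $\Phi(L_n)$ is a periodic stream line of $u$. This proves Theorem~\ref{T.main}.

\section{Proof of Theorem~\ref{T.local}}
\label{S.local}

The dot and cross products are extended to $\CC^3$ bilinearly, without conjugation. With the real functions $\ka_1:=T'\cdot N$ and $\ka_2:=T'\cdot B$, the frame satisfies
\[
T'=\ka_1N+\ka_2B\,,\qquad N'=-\ka_1T+\om B\,,\qquad B'=-\ka_2T-\om N\,.
\]
Hence the vector $\ze:=T+iN$ obeys
\begin{gather}
\ze\cdot\ga'=1\,,\qquad \ze\cdot\ze=\ze\cdot B=0\,,\qquad B\times\ze=-i\ze\,,\label{algebra}\\
\ze'=-i\ka_1\ze+(\ka_2+i\om)B\,.\label{dzeta}
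\end{gather}
The functions $\ga$, $T$, $N$ and $B$ have $\ell$-periodic holomorphic extensions to a strip around the real axis, where~\eqref{algebra} still holds by the identity theorem.

To solve~\eqref{tau}, write $x$ as in~\eqref{coords} and put $\tau=s+h$. The equation becomes
\[
\ze(s+h)\cdot\big(\ga(s)+yN(s)+zB(s)-\ga(s+h)\big)=0\,.
\]
The left hand side is holomorphic in $h$. At $y=z=h=0$ it vanishes and its $h$-derivative is $-1$. By the implicit function theorem and the compactness of $\RR/\ell\ZZ$, there is a unique small solution $h(s,y,z)$ in a neighborhood of the knot. It is smooth and vanishes on the knot. Thus $\tau$ is well defined modulo $\ell$, so $\nabla\tau$, $\ga(\tau)$, $\ze(\tau)$ and $B(\tau)$ are single-valued. We have $v=\Real V$, where
\[
V:=\e^{i\la\rho}\,\nabla\tau\,,\qquad \rho:=B(\tau)\cdot(x-\ga(\tau))\,.
\]

Let us check the Beltrami equation. Differentiating~\eqref{tau} and using $\ze\cdot\ga'=1$, we get
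\begin{equation}\label{gradtau}
\nabla\tau=\frac{\ze(\tau)}{1-\ze'(\tau)\cdot(x-\ga(\tau))}\,.
\end{equation}
By the chain rule, $\nabla\rho$ is $B(\tau)$ plus a multiple of $\nabla\tau$. So~\eqref{algebra} and~\eqref{gradtau} give $\nabla\rho\times\nabla\tau=B(\tau)\times\nabla\tau=-i\nabla\tau$, and
\[
\rot V=i\la\,\e^{i\la\rho}\,\nabla\rho\times\nabla\tau=\la V\,.
\]
As $\la$ is real, $\rot v=\la v$.

It remains to expand $v$ to first order in $(y,z)$. Below, the frame, $\ze$ and $\ka_j$ are evaluated at $s$ when no argument is shown. On the knot, $\tau=s$ and $\nabla\tau=\ze$. Therefore
\[
\tau=s+\ze\cdot(yN+zB)+\cO_2=s+iy+\cO_2\,,
\]
and
\[
x-\ga(\tau)=yN+zB-iyT+\cO_2=-iy\,\ze+zB+\cO_2\,.
\]
By~\eqref{algebra} and~\eqref{dzeta}, the three quantities that enter $V$ are
\begin{align*}
\rho&=z+\cO_2\,,\\
\ze'(\tau)\cdot(x-\ga(\tau))&=(\ka_2+i\om)z+\cO_2\,,\\
\ze(\tau)=\ze+iy\,\ze'+\cO_2&=(1+\ka_1y)\,\ze+(i\ka_2-\om)y\,B+\cO_2\,.
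\end{align*}
Using~\eqref{gradtau}, we obtain
\[
V=\big(1+\ka_1y+\ka_2z+i(\la+\om)z\big)\,\ze+(i\ka_2-\om)y\,B+\cO_2\,,
\]
whose real part is
\begin{equation}\label{vframe}
v=(1+\ka_1y+\ka_2z)\,T-(\la+\om)z\,N-\om y\,B+\cO_2\,.
\end{equation}
The coordinate fields of~\eqref{coords} are
\[
\pd_s=(1-\ka_1y-\ka_2z)\,T-\om z\,N+\om y\,B\,,\qquad \pd_y=N\,,\qquad \pd_z=B\,,
\]
so $T=(1+\cO_1)(\pd_s+\om z\,\pd_y-\om y\,\pd_z)$. Substituting this in~\eqref{vframe} gives~\eqref{normal}.

\section{Proof of Lemma~\ref{L.persist}}
\label{S.persist}

All limits in this section are taken as $\|u-v\|_{C^r(W)}\to0$. Write $q=(y,z)$ and $u=u^s\pd_s+u^y\pd_y+u^z\pd_z$. When $u$ is close to $v$ we have $u^s>0$ on $W$, so the stream lines of $u$ in $W$ are the graphs of the solutions of
\begin{equation}\label{ode}
\frac{dq}{ds}=X_u(s,q)\,,\qquad X_u:=\frac{(u^y,u^z)}{u^s}\,.
\end{equation}
The function $X_u$ is $\ell$-periodic in $s$ and tends to $X_v$ in $C^r$. By~\eqref{normal},
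\[
X_v(s,q)=Aq+\cO_2\,,\qquad A:=\begin{pmatrix}0&-\la\\-2\om&0\end{pmatrix}.
\]
The eigenvalues $\pm\sqrt{2\la\om}$ of $A$ are real and nonzero, so $M:=\e^{\ell A}-I$ is invertible.

Since $q\equiv0$ solves~\eqref{ode} for $u=v$, the period map $\Psi_u:q(0)\mapsto q(\ell)$ is defined on a fixed closed disk $Q$ centered at $0$ for all $u$ close to $v$, and $\Psi_u\to\Psi_v$ in $C^1(Q)$. Moreover, $\Psi_v(0)=0$ and $D\Psi_v(0)=\e^{\ell A}$. The fixed points of $\Psi_u$ are those of
\[
H_u(q):=q-M^{-1}\big(\Psi_u(q)-q\big)\,.
\]
As $H_v(0)=0$ and $DH_v(0)=0$, we can shrink $Q$ so that, for $u$ close to $v$, the map $H_u$ sends $Q$ into itself with Lipschitz constant at most $\frac12$. Its fixed point has norm at most $2|H_u(0)|$, which tends to $0$. Hence~\eqref{ode} has a smooth $\ell$-periodic solution $q_u=(y_u,z_u)$ that tends to $0$ uniformly.

If $q_u\to0$ in $C^k$ for some $k<r$, then both terms on the right of
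\[
q_u'=(X_u-X_v)(s,q_u)+X_v(s,q_u)
\]
tend to $0$ in $C^k$, the second because $X_v(s,0)=0$. By induction, $q_u\to0$ in $C^r$, and we can take $\hat\ga:=\ga+y_uN+z_uB$.

\section{Proof of Theorem~\ref{T.global}}
\label{S.global}

We begin with approximation on a compact set. The first half of the next proof is the duality argument of Lax and Malgrange~\cite{La56,Ma56}. The second half, which passes from the Helmholtz equation to the Beltrami equation, is taken from~\cite{EP12}.

\begin{lemma}\label{L.runge}
Let $K\subset\RR^3$ be a compact set with connected complement, and let $v$ be a Beltrami field in a neighborhood of $K$. For each $\ep>0$ there is a global Beltrami field $u$ with $\|u-v\|_{C^r(K)}<\ep$.
\end{lemma}

\begin{proof}
Since $\Div v=0$, each Cartesian component $f$ of $v$ solves $(\De+\la^2)f=0$ near~$K$. After multiplying by a cutoff function equal to $1$ near $K$, we may assume that $f\in C_c^\infty(\RR^3)$. We claim that $f$ is a limit of global solutions of this equation in the seminorm $\|\cdot\|_{C^{r+2}(K)}$. By the Hahn--Banach theorem, it suffices to show that $\mu(f)=0$ whenever $\mu$ is a linear functional, bounded in this seminorm, that vanishes on the global solutions.

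Let $G(x):=-\cos(\la|x|)/(4\pi|x|)$, which is a fundamental solution of $\De+\la^2$. The function $F(p):=\mu(G(\cdot-p))$ solves $(\De+\la^2)F=0$ in $\RR^3\setminus K$, so it is analytic there. In the ball $|x|<|p|$, the function $G(x-p)$ is the sum of its expansion in spherical harmonics, which converges locally uniformly, and hence with all derivatives. The terms are multiples of the global solutions $j_l(|\la x|)\,Y_{lm}(x/|x|)$, with $j_l$ the spherical Bessel functions~\cite[Chapter~2]{CK98}. Thus $F(p)=0$ for large $|p|$, and so $F$ vanishes on the connected set $\RR^3\setminus K$. Now $g:=(\De+\la^2)f$ has compact support in this set and $f=G*g$. Therefore $\mu(f)=\int Fg=0$, as claimed.

Consequently, there are fields $w$ with $(\De+\la^2)w=0$ in $\RR^3$ and $\|w-v\|_{C^{r+2}(K)}$ as small as we wish. Put
\[
u:=\Pi w\,,\qquad \Pi:=\frac1{2\la^2}\,(\rot+\la)\rot\,.
\]
As $\rot w$ is divergence-free, $2\la^2(\rot-\la)u=-(\De+\la^2)\rot w=0$, so $u$ is a global Beltrami field. Since $\Pi v=v$ near $K$, we have $\|u-v\|_{C^r(K)}\leq C\|w-v\|_{C^{r+2}(K)}$, where $C$ depends only on $\la$ and $r$.
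\end{proof}

The next observation supplies the compact sets to which this lemma is applied.

\begin{lemma}\label{L.cavity}
Let $W_1,\dots,W_n$ be pairwise disjoint tubes and let $R\in\RR$. Then the complement of $K:=\{|x|\leq R\}\cup W_1\cup\dots\cup W_n$ is connected.
\end{lemma}

\begin{proof}
Otherwise the complement has a bounded component $\Om$. Let $p$ be a point of $\overline\Om$ farthest from the origin. Then $p\in\pd\Om\subset\pd K$ and $|p|>R$, so $p$ lies on the boundary torus $\{y^2+z^2=a^2\}$ of some tube $W_j$, and $K$ coincides with $W_j$ near $p$. Hence $p$ has a neighborhood $U$ such that $U\setminus K=U\setminus W_j$ is connected. This set meets $\Om$, so it is contained in $\Om$.

The cross section $\{s=\mathrm{const}\}$ of $W_j$ through $p$ is a flat round disk. Let $e$ be a unit vector tangent to its boundary circle at $p$. For small $t>0$, the points $p\pm te$ have $y^2+z^2=a^2+t^2$, so both lie in $U\setminus W_j\subset\Om$. But
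\[
|p+te|^2+|p-te|^2=2|p|^2+2t^2\,,
\]
so one of them is farther from the origin than $p$, a contradiction.
\end{proof}

We can now prove Theorem~\ref{T.global} by successive corrections, as in Mittag-Leffler's theorem. We may assume that the sequence $\ep_n$ is nonincreasing. The compact set
\[
K_n:=\{x:|x|\leq\dist(0,W_n)-1\}\cup W_1\cup\dots\cup W_{n-1}
\]
is disjoint from $W_n$, and $K_n\cup W_n$ has connected complement by Lemma~\ref{L.cavity}. Start with $u_0:=0$. Given a global Beltrami field $u_{n-1}$, apply Lemma~\ref{L.runge} to the field equal to $u_{n-1}$ near $K_n$ and to $v_n$ near $W_n$. This gives a global Beltrami field $u_n$ with
\[
\|u_n-u_{n-1}\|_{C^r(K_n)}<2^{-n}\ep_n\,,\qquad \|u_n-v_n\|_{C^r(W_n)}<2^{-n}\ep_n\,.
\]

If there are finitely many tubes, let $u$ be the last of these fields. Otherwise $\dist(0,W_n)\to\infty$ by local finiteness, so every compact set lies in $K_n$ for all large~$n$. Then $u_n$ converges in $C^r$ on compact sets to a solution $u$ of $\rot u=\la u$. This field satisfies $(\De+\la^2)u=0$ in the sense of distributions, so it is smooth. In both cases, since $W_n\subset K_m$ for $m>n$,
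\[
\|u-v_n\|_{C^r(W_n)}<\sum_{m\geq n}2^{-m}\ep_m\leq\ep_n\,,
\]
which completes the proof.

\section{Applications and examples}
\label{S.examples}

The first example shows what happens without twist. The second recovers the main application given in~\cite{EP12}.

\begin{example}
Take the unit circle $\ga(s)=(\cos s,\sin s,0)$ with its Frenet frame, whose twist is $0$. Then $\ze(\tau)=\e^{-i\tau}(-i,1,0)$ and $B=(0,0,1)$, and~\eqref{tau} reduces to $\e^{i\tau}=x_1+ix_2$. In cylindrical coordinates $(R,\phi,x_3)$, with unit vectors $e_R$ and $e_\phi$, the field~\eqref{formula} is
\[
v=\frac{\cos(\la x_3)\,e_\phi+\sin(\la x_3)\,e_R}{R}\,.
\]
It belongs to the planar family of~\cite{BT95}. Every circle $\{R=\mathrm{const},\ x_3=0\}$ is a stream line, so the unit circle is a degenerate periodic orbit. If the frame is given one full turn, in the direction determined by the sign of $\la$, the same circle becomes a hyperbolic orbit with multipliers $\exp(\pm2\pi\sqrt{2|\la|})$.
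\end{example}

\begin{example}
There are countably many isotopy classes of finite links. Placing a representative of the $n$th class in the unit ball centered at $(3n,0,0)$ gives a locally finite link. Theorem~\ref{T.main} then yields a single steady Euler flow in $\RR^3$ with stream lines of every finite link type, as asked in~\cite{EG00} and first obtained in~\cite{EP12}. These stream lines are all hyperbolic if the numbers $\ep_n$ in Step~4 are small enough, because in Section~\ref{S.persist} the derivative of $\Psi_u$ at its fixed point tends to $\e^{\ell A}$.
\end{example}

\end{document}
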